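\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dx}{\, {\rm d} x}
\newcommand{\dy}{\, {\rm d} y}
\newcommand{\ds}{\, {\rm d} s}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Superlinear problems without nontrivial solutions]{Non-existence of nontrivial solutions for \\ superlinear subcritical problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
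In every bounded Lipschitz domain of $\R^N$, $N\geq 3$, a superlinear subcritical Dirichlet problem $-\Delta u=f(x,u)$ whose only solution is zero is constructed. The reaction is $C^1$, odd, and comparable to $|u|^{p-1}u$, for any subcritical $p>\frac{N}{N-2}$. Hence the Ambrosetti-Rabinowitz condition cannot be replaced by superlinearity, and the known existence result for almost every value of a parameter does not extend to every value. In smooth domains of dimension $N\geq2$, the Brezis-Turner exponent $\frac{N+1}{N-1}$ is shown to be the exact threshold for the existence of positive solutions. The proofs rest on singular barriers, truncation, and sweeping arguments.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the problem
\begin{equation}
\label{prob}
\tag{${\rm P}_f$}
\left\{
\begin{alignedat}{2}
-\Delta u &= f(x,u) \quad &&\mbox{in} \;\; \Omega, \\
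u &= 0 \quad &&\mbox{on} \;\; \partial \Omega,
\end{alignedat}
\right.
\end{equation}
where $\Omega\subseteq\R^N$, $N\geq 2$, is a bounded domain and $f:\overline\Omega\times\R\to\R$ is continuous. We write $F(x,t):=\int_0^t f(x,s)\ds$ and
\[
p_{BT}:=\frac{N+1}{N-1},\qquad p_S:=\frac{N+2}{N-2}\quad (p_S:=+\infty \;\mbox{ if } N=2).
\]

\begin{defi}
A solution to \eqref{prob} is a function $u\in H^1_0(\Omega)$ such that
\[
\int_\Omega \nabla u\cdot\nabla v\dx=\int_\Omega f(x,u)v\dx \quad \forall v\in H^1_0(\Omega).
\]
It is called nontrivial if $u\not\equiv0$, and positive if $u>0$ in $\Omega$.
\end{defi}

The conditions below will be referred to throughout. The exponent $p$ always belongs to $(1,p_S)$.
\begin{itemize}
\item[\underline{${\rm H}(\Omega)$}:] There is $\theta\in(0,\frac12]$ such that $|B_r(y)\setminus\Omega|\geq\theta|B_r(y)|$ for all $y\in\partial\Omega$ and $r>0$.
\item[\underline{${\rm H(f)_1}$}:] There is $C>0$ such that $|f(x,t)|\leq C(1+|t|^p)$ in $\overline\Omega\times\R$.
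\item[\underline{${\rm H(f)_2}$}:] Uniformly in $x\in\overline\Omega$,
\[
\lim_{t\to0}\frac{f(x,t)}{t}=0,\qquad \lim_{|t|\to+\infty}\frac{f(x,t)}{t}=+\infty.
\]
\item[\underline{${\rm H(f)_3}$}:] There are $c_1,c_2>0$ such that
\[
c_1|t|^{p+1}\leq tf(x,t)\leq c_2|t|^{p+1}\quad\forall (x,t)\in\overline\Omega\times\R.
\]
\end{itemize}

\begin{rmk}
These conditions are related as follows.
\begin{itemize}
\item Every bounded Lipschitz domain satisfies ${\rm H}(\Omega)$. Convex domains do so with $\theta=\frac12$.
\item Conditions ${\rm H(f)_1}$--${\rm H(f)_2}$ define a \textit{superlinear subcritical} problem. They give the Mountain Pass geometry to the energy
\[
J(u):=\frac12\int_\Omega|\nabla u|^2\dx-\int_\Omega F(x,u)\dx,
\]
and they make its bounded Palais-Smale sequences relatively compact.
\item Condition ${\rm H(f)_3}$ implies both ${\rm H(f)_1}$ and ${\rm H(f)_2}$. If $c_2/c_1<\frac{p+1}{2}$, it also implies the \textit{Ambrosetti-Rabinowitz condition}: for some $\mu>2$ and $t_0>0$,
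\begin{equation}
\label{AR}
0<\mu F(x,t)\leq tf(x,t)\quad\mbox{whenever}\;\;|t|\geq t_0.
\end{equation}
\end{itemize}
\end{rmk}

Ambrosetti and Rabinowitz \cite{AR} proved that ${\rm H(f)_1}$--${\rm H(f)_2}$ and \eqref{AR} yield a nontrivial solution, and infinitely many if $f$ is odd in $t$. Once ${\rm H(f)_2}$ is assumed, \eqref{AR} serves only to bound Palais-Smale sequences. This leads to a long-standing question:
\begin{center}
\textit{do ${\rm H(f)_1}$--${\rm H(f)_2}$ alone guarantee a nontrivial solution to \eqref{prob}?}
\end{center}
By means of the monotonicity trick of Struwe and Jeanjean \cite{St,J}, Schechter and Zou \cite{SZ} showed that $-\Delta u=\lambda f(x,u)$ has a nontrivial solution for \textit{almost every} $\lambda>0$, which leaves the case $\lambda=1$ open. The results for a given $\lambda$ require some substitute for \eqref{AR}. Examples are monotonicity of $f(x,t)/|t|$ \cite{LW,MS}, non-quadraticity conditions on $tf-2F$ \cite{CM,FS}, and regular variation \cite{CP}; see also \cite{Ha}. We know of no example showing that some additional hypothesis is really needed.

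A parallel question concerns positive solutions, which can be obtained from a priori bounds. Brezis and Turner \cite{BT} did so under growth conditions alone, provided $f(x,t)=o(t^{p_{BT}})$ as $t\to+\infty$. Larger exponents were reached for reactions with more structure: uniformly asymptotic to a power in \cite{GS1}, and autonomous, with further conditions on $f$ or $\Omega$, in \cite{FLN}. Souplet \cite{So} proved that $p_{BT}$ is optimal for the boundedness of very weak solutions and for uniform a priori bounds; see also \cite{PMP}. Those examples have the form $-\Delta u=a(x)u^p$ with $a\geq0$. They possess positive variational solutions when $p<p_S$, so they do not tell whether $p_{BT}$ matters for existence.

We answer both questions.
\begin{itemize}
\item \textit{The first one has a negative answer} (Theorem \ref{main}). If $N\geq3$, $\frac{N}{N-2}<p<p_S$, and ${\rm H}(\Omega)$ holds, there is an odd reaction of class $C^1$ satisfying ${\rm H(f)_3}$ for which \eqref{prob} has no nontrivial solution, whether of constant sign or not.
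\item \textit{The Brezis-Turner exponent is sharp for existence} (Theorem \ref{sharp}). If $N\geq2$ and $\partial\Omega$ is smooth, then \eqref{prob} has a positive solution for every $f$ satisfying ${\rm H(f)_3}$ if and only if $p\leq p_{BT}$. The new part is the `only if'.
\end{itemize}

One step of our construction adapts the truncation scheme used by Candito, Guarnotta, and Livrea \cite[Lemmas 2.7 and 2.9]{CGL} for singular problems. There a barrier is built, all solutions are shown by comparison to lie above it, and the reaction is frozen below it. As a result, no solution sees the singularity at $t=0$. We truncate at the other end of the $t$-axis, so that no solution sees the superlinear growth at infinity. Our barrier is unbounded, and it is the increasing limit of bounded functions which the reaction is designed to turn into exact solutions. Sweeping with this family from below shows that a bounded non-negative solution cannot exceed the barrier on a whole sphere around its pole. Sweeping from above pushes down the solutions that lie under it. One pole on $\partial\Omega$ is enough to exclude positive solutions (Section 4). To exclude sign-changing ones we use a dense set of poles and an induction on scales (Section 3).

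Several ingredients come from elsewhere. The sweeping method is due to McNabb \cite{Mc} and Serrin. The profile $(1+|x|^2)^{-1/(p-1)}$ of Section 3 was used by Lin and Ni \cite{LN}, and by Quittner and Souplet \cite[Section 3.1]{QS}, as an entire solution to autonomous equations. The sources of Section 4, supported in a cone with vertex on $\partial\Omega$, are modeled on \cite{So}, and the rescaling argument there follows \cite{GS1,PQS}. The appendix contains an elementary example in a ball, which displays the mechanism in its simplest form.

\section{Preliminaries}

We set $B_r:=B_r(0)$, $d(x):=\dist(x,\R^N\setminus\Omega)$, $t_+:=\max\{t,0\}$, and
\[
\beta:=\frac{2}{p-1},\qquad\mbox{so that}\quad \beta p=\beta+2.
\]
The letters $c,C$ denote positive constants that may vary from line to line. Solutions to \eqref{prob} are extended by zero outside $\Omega$.

Under ${\rm H}(\Omega)$ and ${\rm H(f)_1}$, every solution is bounded and continuous in $\R^N$. It belongs to $C^2(\Omega)$ if $f$ is locally Lipschitz, and to $W^{2,q}(\Omega)$ for all $q<+\infty$ if $\partial\Omega$ is smooth. For these classical facts see \cite{GT,LU}. We use the strong maximum principle in its local form: if $w\geq0$ and $-\Delta w+Cw\geq0$ near a point $y$, and $w(y)=0$, then $w$ vanishes near $y$. It applies, in particular, to the difference of an ordered pair of super- and sub-solutions to an equation with locally Lipschitz reaction.

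The following estimate is standard. We recall its proof because the uniformity of the constants is essential.

\begin{lemma}
\label{osc}
Suppose ${\rm H}(\Omega)$. There exist $C_H>0$ and $\tau\in(0,1)$, depending only on $N$ and $\theta$, with the following property. If $h\in C^0(\overline{B_r(x_0)})$ is harmonic in $B_r(x_0)\cap\Omega$ and vanishes in $B_r(x_0)\setminus\Omega$, then
\[
|h(x)-h(x_0)|\leq C_H\left(\frac{|x-x_0|}{r}\right)^{\tau}\fint_{B_r(x_0)}|h|\dy\quad\forall x\in B_{r/2}(x_0).
\]
\end{lemma}

\begin{proof}
Call $m$ the mean value on the right. Since $|h|$ is subharmonic in $B_r(x_0)$, we have $|h|\leq4^Nm$ in $B_{3r/4}(x_0)$. If $y\in\partial\Omega$ and $B_{4s}(y)\subseteq B_r(x_0)$, the mean value inequality on the balls $B_{2s}(x)$, $x\in B_s(y)$, gives
\[
\sup_{B_s(y)}|h|\leq(1-2^{-N}\theta)\sup_{B_{4s}(y)}|h|.
\]
By iteration, $|h|\leq Cm\min\{1,(d/r)^\tau\}$ in $B_{5r/8}(x_0)$. Put $s:=\min\{d(x_0),r/8\}$. If $|x-x_0|\geq s/2$, the conclusion follows from this bound at $x$ and at $x_0$. Otherwise it follows from the same bound and the interior gradient estimate in $B_s(x_0)$.
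\end{proof}

The remaining tools are needed only in Section 4, where $\partial\Omega$ is smooth. Let $G(x,y)$ be the Green function of $\Omega$, and set $G[b](x):=\int_\Omega G(x,y)b(y)\dy$. The two-sided estimates of \cite{Z,CZ} imply, for every $N\geq2$,
\begin{equation}
\label{green}
\frac{c\,d(x)d(y)}{(|x-y|+d(x)+d(y))^N}\leq G(x,y)\leq C\min\left\{\frac{d(x)d(y)}{|x-y|^N},\frac{d(x)}{|x-y|^{N-1}}\right\}.
\end{equation}
In particular, $G[b]$ is comparable to $d$ whenever $b\in L^\infty(\Omega)$, $b\geq0$, and $b\not\equiv0$.

The interior and boundary Harnack inequalities (see \cite{GT,BCaN,Si}) will be used in this form. There is $s_0=s_0(\Omega)>0$ such that, if $y\in\overline\Omega$, $s\leq s_0$, and $u\in C^1(\overline\Omega)$ is positive in $\Omega$, vanishes on $\partial\Omega$, and solves $-\Delta u=q(x)u$ in $\Omega\cap B_{2s}(y)$ with $|q|\leq Qs^{-2}$, then
\begin{equation}
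\label{harnack}
\sup_{\Omega\cap B_s(y)}\frac ud\leq C(\Omega,Q)\inf_{\Omega\cap B_s(y)}\frac ud.
\end{equation}

Finally, we recall the Liouville theorems of Gidas and Spruck \cite{GS1,GS2}. For $1<p<p_S$, the equation $-\Delta w=w^p$ has no bounded positive solution in $\R^N$, and none in a half-space with zero boundary values.

\section{Non-existence of nontrivial solutions}

In this section $N\geq3$ and $\frac{N}{N-2}<p<p_S$, that is,
\begin{equation}
\label{betarange}
\frac{N-2}{2}<\beta<N-2.
\end{equation}
We begin with a model reaction having a single pole. Set
\[
\ell(\sigma):=\beta\big(N-(\beta+2)\sigma\big),\qquad A:=\ell(1)=\beta(N-2-\beta)>0,
\]
and $V_s(x):=(s^2+|x|^2)^{-\beta/2}$ for $s\geq0$. Differentiating twice gives
\begin{equation}
\label{profile}
-\Delta V_s=\ell\big(|x|^2V_s^{p-1}\big)V_s^p,\qquad |x|^2V_s^{p-1}=\frac{|x|^2}{s^2+|x|^2}\leq1.
\end{equation}
This holds in $\R^N$ if $s>0$, and in $\R^N\setminus\{0\}$ for the barrier $V_0=|x|^{-\beta}$.

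Fix $\sigma_1\in(1,2)$ with $\ell(\sigma_1)>0$, and a smooth non-increasing function $\psi$ such that $\psi=1$ in $[0,1]$ and $\psi=0$ in $[\sigma_1,+\infty)$. Given $\epsilon\in(0,\ell(\sigma_1))$, define
\[
g:=\epsilon+\psi\,(\ell-\epsilon),\qquad k(x,t):=g\big(|x|^2t^{p-1}\big)t^p\quad\mbox{for}\;\;t>0.
\]
The function $g$ is smooth and non-increasing, with $\epsilon\leq g\leq\beta N$, $g=\ell$ in $[0,1]$, and $g=\epsilon$ in $[2,+\infty)$. Thus \eqref{profile} reads $-\Delta V_s=k(x,V_s)$. By \eqref{betarange}, $\sigma\ell(\sigma)$ decreases for $\sigma\geq1$, whence
\begin{equation}
\label{trunc}
\sigma g(\sigma)\leq A\quad\mbox{for}\;\;1\leq\sigma\leq A/\epsilon.
\end{equation}
In other words, in a wide range above the barrier the reaction $k$ is truncated so as not to exceed the linear function $A|x|^{-2}t$.

\begin{lemma}
\label{above}
Let $r,\alpha>0$ and $u\in C^0(\overline{B_r})$. Suppose that, in $B_r\cap\{u>0\}$, the function $u$ is of class $C^2$ and satisfies
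\begin{equation}
\label{subsol}
-\Delta u\leq k(x,u),\qquad \epsilon|x|^2u^{p-1}\leq A.
\end{equation}
If $u<V_\alpha$ on $\partial B_r$, then $u\leq V_\alpha$ in $B_r$.
\end{lemma}

\begin{proof}
We first show that $m:=\max_{\overline{B_r}}|x|^\beta u<1$. Suppose $m\geq1$. The set $Z$ of maximum points is then a non-empty compact subset of $B_r\setminus\{0\}$. The function $w:=mV_0-u$ is non-negative and vanishes exactly on $Z$. If $m>1$, then $u>V_0$ near $Z$, so \eqref{trunc}--\eqref{subsol} give
\[
-\Delta w\geq A|x|^{-2}(mV_0-u)\geq0\quad\mbox{near}\;\;Z.
\]
If $m=1$, then near $Z$ the function $w$ is the difference of a solution and a sub-solution to $-\Delta v=k(x,v)$. In both cases the strong maximum principle makes $Z$ open, which is absurd.

Hence the sets $\{u<V_s\}$, $s>0$, cover $\overline{B_r}$. They are relatively open and grow as $s$ decreases, so $u<V_s$ in $\overline{B_r}$ for small $s>0$. If the conclusion fails, there is a largest $s\in(0,\alpha)$ such that $u\leq V_s$. The contact set $\{u=V_s\}$ is non-empty, compact, and disjoint from $\partial B_r$. It is also open, by the strong maximum principle, a contradiction.
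\end{proof}

\begin{lemma}
\label{below}
Let $r>0$. No positive function $u\in C^2(B_r)\cap C^0(\overline{B_r})$ satisfies both $-\Delta u\geq k(x,u)$ in $B_r$ and $u\geq r^{-\beta}$ on $\partial B_r$.
\end{lemma}

\begin{proof}
For such a function, the inequality $V_s\leq u$ in $\overline{B_r}$ holds when $s$ is large and fails when $s$ is small. Take the least $s>0$ for which it holds. The contact set is non-empty and compact, and it misses $\partial B_r$, where $V_s<r^{-\beta}$. The strong maximum principle shows that it is open, a contradiction.
\end{proof}

We now place copies of $k$ at a dense set of points. Let $n\geq3$ be an odd integer and let $\Lambda\geq8$ be large; both will be fixed below. Put $\epsilon:=\Lambda^{-N}$ and consider the grids
\[
\Gamma_j:=n^{-j}\Lambda\left(\Z+\tfrac12\right)^N,\qquad \Gamma_j^*:=\Gamma_j\setminus\Gamma_{j-1},\qquad\rho_j(x):=\dist(x,\Gamma_j),\qquad j\in\Z.
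\]
As $n$ is odd, $\Gamma_{j-1}\subseteq\Gamma_j$. Moreover,
\begin{equation}
\label{escape}
|z|\geq\tfrac12\Lambda n^{-j}\quad\forall z\in\Gamma_j,
\end{equation}
so $\Gamma_j$ is the disjoint union of the sets $\Gamma_i^*$ with $i\leq j$. Choose a smooth $\chi:[0,+\infty)\to[0,1]$ such that $\chi=0$ in $[0,1]$ and $\chi=1$ in $[2,+\infty)$. Our reaction is
\begin{equation}
\label{reaction}
\begin{split}
f(x,t)&:=a(x,t)|t|^{p-1}t,\\
a(x,t)&:=\epsilon+\sum_{j\in\Z}\;\sum_{z\in\Gamma_j^*}\chi\big(n^{-j\beta}|t|\big)\Big[g\big(|x-z|^2|t|^{p-1}\big)-\epsilon\Big].
\end{split}
\end{equation}
The term corresponding to $z\in\Gamma_j^*$ is smooth, non-negative, and vanishes outside
\[
T_z:=\big\{(x,t)\in\R^N\times\R:\,|t|>n^{j\beta},\;|x-z|<2|t|^{-1/\beta}\big\}.
\]
Note that $|x-z|<2n^{-j}$ in $T_z$.

\begin{lemma}
\label{weight}
The sets $T_z$ are pairwise disjoint. The function $a$ belongs to $C^\infty(\R^N\times\R)$, is even in $t$, and satisfies
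\begin{equation}
\label{scaling}
\epsilon\leq a(x,t)\leq\beta N,\qquad a(x/n,n^\beta t)=a(x,t).
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in\Gamma_j^*$ and $z'\in\Gamma_i^*$ with $i\leq j$. If $(x,t)\in T_z\cap T_{z'}$, then $|z-z'|<4|t|^{-1/\beta}<\Lambda n^{-j}$. Both points lie in $\Gamma_j$, so $z=z'$. This proves disjointness, and hence the bounds on $a$.

If $(x,t)\in T_z$, then $|t|>n^{j\beta}$ and, by \eqref{escape}, $|x|\geq n^{-j}$. Thus a bounded set meets only finitely many $T_z$, and $a$ is smooth. The identity in \eqref{scaling} follows from $n\Gamma_j^*=\Gamma_{j-1}^*$.
\end{proof}

Next we fix the constants. Set $C_0:=2^{\beta+2}\beta N>1$, so that
\begin{equation}
\label{intube}
|f(x,t)|\leq C_0|x-z|^{-\beta-2}\quad\forall(x,t)\in T_z.
\end{equation}
The Newtonian potential of $C_0|x|^{-\beta-2}$ is $C_0A^{-1}|x|^{-\beta}$. By Newton's theorem, the potential of its restriction to $B_2$, which has finite mass, is at most a constant times $|x|^{2-N}$. Let $K$ be the larger of these two constants. Put $\alpha:=2^{1/\beta}$, so that $V_\alpha\leq\frac12$. Since $\beta<N-2$, we can choose successively $L\geq2$, $S\geq L$, and the odd integer $n$ such that
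\begin{equation}
\label{constants}
2KL^{2-N}<\eta:=(\alpha^2+L^2)^{-\beta/2},\qquad (K+1)S^{-\beta}\leq\frac\eta8,\qquad n^\beta\geq2S^\beta.
\end{equation}
All these numbers depend only on $N$ and $p$. The core of the proof is that the estimate
\begin{equation}
\label{Ej}
\tag{${\rm E}_j$}
|u|\leq\tfrac12\,n^{(j+1)\beta}+K\rho_j^{-\beta}\quad\mbox{in}\;\;\R^N
\end{equation}
improves itself.

\begin{lemma}
\label{descent}
There exists $\Lambda=\Lambda(N,p,\theta)$ with the following property. Let $\Omega$ satisfy ${\rm H}(\Omega)$, let $f$ be given by \eqref{reaction}, and let $j\in\Z$. Then every solution to \eqref{prob} satisfying $({\rm E}_j)$ also satisfies $({\rm E}_{j-1})$.
\end{lemma}

\begin{proof}
By \eqref{scaling}, the function $n^{-j\beta}u(n^{-j}\cdot)$ solves the same equation in $n^j\Omega$, which satisfies ${\rm H}(\Omega)$ with the same $\theta$. So we may take $j=0$. Below, the constants $C$ and the lower bounds imposed on $\Lambda$ depend only on $N,p,\theta$. We denote by $z(x)$ a point of $\Gamma_0$ closest to $x$.

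\smallskip\noindent
\textit{First step: bounds on the reaction.} \\
The graph of $u$ does not meet $T_z$ when $z\in\Gamma_i^*$ and $i\geq1$. Indeed, such a point satisfies $\rho_0(z)\geq\Lambda n^{-i}$. If $|x-z|<2n^{-i}$, then $({\rm E}_0)$ gives, for large $\Lambda$,
\[
|u(x)|\leq\tfrac12n^\beta+K(\Lambda-2)^{-\beta}n^{i\beta}\leq n^{i\beta}.
\]
So at most one term of the sum in \eqref{reaction} is non-zero at $(x,u(x))$, and it corresponds to some $z\in\Gamma_0$. Since $g$ is non-increasing,
\[
a(x,u(x))\leq g\big(\rho_0(x)^2|u(x)|^{p-1}\big).
\]
Let $\Lambda>2S$ and $z\in\Gamma_0$. In $\overline{B_S(z)}$ we have $z(x)=z$ and $|x-z|^\beta|u|\leq n^\beta S^\beta+K$. Recalling that $\epsilon=\Lambda^{-N}$, we conclude that, for large $\Lambda$,
\begin{equation}
\label{applicable}
\mbox{both } u(z+\cdot) \mbox{ and } -u(z+\cdot)\mbox{ satisfy \eqref{subsol} in $B_S$, wherever they are positive.}
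\end{equation}

For $z\in\Gamma_0$, let $\phi_z$ be equal to $C_0|x-z|^{-\beta-2}$ in $B_{r_z}(z)$ and to zero elsewhere. Here $r_z:=2$ if $z\in\Gamma_0^*$ and $r_z:=\Lambda/2$ if $z\in\Gamma_{-1}$. We claim that
\begin{equation}
\label{source}
|\Delta u|\leq\sum_{z\in\Gamma_0}\phi_z+C\Lambda^{-\beta-2}\quad\mbox{in}\;\;\Omega.
\end{equation}
If $(x,u(x))\in T_z$, this follows from \eqref{intube}, because either $|x-z|<r_z$ or $|x-z|\geq\Lambda/2$. At the remaining points, $({\rm E}_0)$ and $N>\beta+2$ give, for large $\Lambda$,
\[
|\Delta u|=\epsilon|u|^p\leq\Lambda^{-N}(n^\beta+K)^p\max\{1,\rho_0^{-\beta-2}\}\leq\Lambda^{-\beta-2}\max\{1,\rho_0^{-\beta-2}\},
\]
and \eqref{source} follows again. By the choice of $K$, the Newtonian potential $P_z$ of $\phi_z$ satisfies
\begin{equation}
\label{potential}
P_z(x)\leq K|x-z|^{-\beta}\quad\forall z\in\Gamma_0,\qquad P_z(x)\leq K|x-z|^{2-N}\quad\forall z\in\Gamma_0^*.
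\end{equation}

\smallskip\noindent
\textit{Second step: away from $\Gamma_0$, the solution is almost constant on large balls.} \\
Choose $R\geq2nN$, independent of $\Lambda$, such that $C_H(nN/R)^\tau n^\beta\leq\eta/16$. Fix any $x_0\in\R^N$ and set
\[
B:=B_{R\Lambda}(x_0),\qquad B':=B_{nN\Lambda}(x_0).
\]
Let $w\in H^1_0(\Omega\cap B)$ solve $\Delta w=\Delta u$ in $\Omega\cap B$, and extend it by zero. This extension is continuous, since $\Delta u$ is bounded and $\Omega\cap B$ inherits the density property in ${\rm H}(\Omega)$. By the maximum principle, $|w|$ is at most the Newtonian potential of the restriction of $|\Delta u|$ to $\Omega\cap B$. At most $CR^N$ functions $\phi_z$ are non-zero somewhere in $B$, and $|x-z|\geq\Lambda/2$ for $z\neq z(x)$. Hence \eqref{source}--\eqref{potential} yield, for large $\Lambda$,
\begin{equation}
\label{west}
|w(x)|\leq P_{z(x)}(x)+CR^N\Lambda^{-\beta}\leq P_{z(x)}(x)+\frac{\eta}{16}\quad\forall x\in B.
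\end{equation}

The function $h:=u-w$ is harmonic in $B\cap\Omega$ and vanishes in $B\setminus\Omega$. The mean value of $\rho_0^{-\beta}$ on $B$ is at most $C\Lambda^{-\beta}$. So, by $({\rm E}_0)$ and \eqref{west}, the mean value of $|h|$ on $B$ is at most $n^\beta$ when $\Lambda$ is large. This is the last requirement on $\Lambda$. Lemma \ref{osc} and \eqref{west} now give
\begin{equation}
\label{almostconst}
|h(x)-h(x_0)|\leq\frac\eta{16},\qquad|u(x)-h(x_0)|\leq\frac\eta8+P_{z(x)}(x)\qquad\forall x\in B'.
\end{equation}

\smallskip\noindent
\textit{Third step: $|h(x_0)|\leq\eta/4$.} \\
Suppose not. As $f$ is odd, we may assume $h(x_0)>\eta/4$. Then $h>0$ in $B'$, so $B'\subseteq\Omega$. Pick $z\in\Gamma_{-1}$ with $|z-x_0|\leq\frac12n\Lambda\sqrt N$. We have $\overline{B_S(z)}\subseteq B'$, and \eqref{almostconst}, \eqref{potential}, \eqref{constants} imply
\[
u\geq\frac\eta8-KS^{-\beta}\geq S^{-\beta}\quad\mbox{on}\;\;\partial B_S(z).
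\]
By \eqref{applicable} and Lemma \ref{above}, $-u(z+\cdot)\leq V_s$ in $B_S$ for every $s>0$. Letting $s\to+\infty$ we find $u\geq0$ in $B_S(z)$. Thus $u$ is superharmonic there, and
\[
u\geq S^{-\beta}\geq2n^{-\beta}\quad\mbox{in}\;\;B_S(z).
\]
Now $z\in\Gamma_i^*$ for some $i\leq-1$, so $\chi(n^{-i\beta}u)=1$ in $B_S(z)$. It follows that $-\Delta u\geq k(x-z,u)$ in this ball, which contradicts Lemma \ref{below}.

\smallskip\noindent
\textit{Fourth step: conclusion.} \\
Since $x_0$ was arbitrary, the third step and \eqref{almostconst} show that
\[
|u(x)|\leq\frac\eta2+P_{z(x)}(x)\quad\forall x\in\R^N.
\]
Recall that $\eta\leq\frac12$. If $z(x)\in\Gamma_{-1}$, then $|x-z(x)|=\rho_{-1}(x)$, and \eqref{potential} gives $|u(x)|\leq\frac12+K\rho_{-1}(x)^{-\beta}$. If $z(x)\in\Gamma_0^*$ and $|x-z(x)|\geq L$, then
\[
|u(x)|\leq\frac\eta2+KL^{2-N}<\eta\leq\frac12.
\]
In particular, $|u|<\eta=V_\alpha(\cdot-z)$ on $\partial B_L(z)$ for every $z\in\Gamma_0^*$. By \eqref{applicable} and Lemma \ref{above}, $|u|\leq V_\alpha(\cdot-z)\leq\frac12$ in $B_L(z)$. Hence $({\rm E}_{-1})$ holds at every point.
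\end{proof}

\begin{thm}
\label{main}
Let $N\geq3$, $\frac N{N-2}<p<\frac{N+2}{N-2}$, and $\theta\in(0,\frac12]$. There exists $a\in C^\infty(\R^N\times\R)$, even in $t$ and bounded between two positive constants, such that, in every bounded domain satisfying ${\rm H}(\Omega)$ with this $\theta$, the problem
\[
-\Delta u=a(x,u)|u|^{p-1}u\quad\mbox{in}\;\;\Omega,\qquad u\in H^1_0(\Omega),
\]
has only the solution $u\equiv0$. The reaction is odd, of class $C^1$, and satisfies ${\rm H(f)_1}$--${\rm H(f)_3}$.
\end{thm}

\begin{proof}
Take $a$ as in \eqref{reaction}, with $\Lambda$ given by Lemma \ref{descent}. Its properties follow from Lemma \ref{weight}. Any solution $u$ is bounded, so it satisfies $({\rm E}_j)$ for large $j$. By Lemma \ref{descent}, it satisfies $({\rm E}_j)$ for all $j\in\Z$. For fixed $x$, \eqref{escape} shows that $\rho_j(x)\to+\infty$ as $j\to-\infty$. Therefore $u(x)=0$.
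\end{proof}

\begin{rmk}
For this reaction, $J$ is an even $C^1$ functional with the geometry of the symmetric Mountain Pass theorem, and $0$ is its only critical point. Consequently, $J$ has no bounded Palais-Smale sequence at any non-zero level. On the other hand, by \cite{SZ} the problem with reaction $\lambda f$ has a nontrivial solution for almost every $\lambda>0$. So the exceptional set of parameters in that result can be non-empty.
\end{rmk}

\section{The threshold for positive solutions}

From now on $N\geq2$ and $\partial\Omega$ is smooth. In the next three lemmas we assume $p_{BT}<p<p_S$, so that $0<\beta<N-1$.

We place the origin on $\partial\Omega$ and call $\nu$ the inner unit normal there. Note that $d(x)\leq|x|$. Fix $r_0\in(0,s_0]$ so small that $d(s\nu)=s$ for $s\leq4r_0$, and that the sets $\overline\Omega\setminus B_{r_0}$ and $\overline\Omega\cap\partial B_r$, $0<r\leq r_0$, are connected. For $s\geq0$ and $x\in\Omega$ define
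\[
W_s(x):=\frac{d(x)}{(s+|x|)^{\beta+1}},\qquad b_s(x):=\frac{(2d(x)-|x|-s)_+}{|x|^{\beta+3}},\qquad\xi(x):=(|x|-r_0)_+,
\]
and
\[
Z_s:=G[b_s]+(1+s)^{-\beta-1}G[\xi].
\]
We have $b_s\leq|x|^{-\beta-2}$. If $b_s(x)>0$, then $2d(x)>s+|x|$ and $s<|x|$. Thus
\begin{equation}
\label{support}
b_s(x)>0\quad\Rightarrow\quad 2d(x)>|x|\;\;\mbox{and}\;\;W_s(x)\geq2^{-\beta-1}|x|^{-\beta}.
\end{equation}
In particular, $b_s\leq CW_s^p$.

\begin{lemma}
\label{greenlemma}
There exists $M\geq1$ such that, for all $s\geq0$,
\[
G[W_s^p]\leq MW_s,\qquad M^{-1}W_s\leq Z_s\leq MW_s\quad\mbox{in}\;\;\Omega.
\]
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and put $r:=s+|x|$. Observe that $W_s(y)^p\leq(s+|y|)^{-\beta-2}$. If $|x-y|\leq r/2$, then $s+|y|\geq r/2$. Otherwise $r+|y|\leq5|x-y|$. So \eqref{green} gives
\[
\frac{G[W_s^p](x)}{d(x)}\leq Cr^{-\beta-2}\int_{B_{r/2}(x)}\frac{\dy}{|x-y|^{N-1}}+C\int_{\R^N}\frac{\dy}{|y|^{\beta+1}(r+|y|)^N}\leq Cr^{-\beta-1},
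\]
where the last integral converges because $0<\beta+1<N$. This is the first inequality. The upper bound on $Z_s$ follows from it, together with $b_s\leq CW_s^p$, $G[\xi]\leq Cd$, and $r\leq C(1+s)$.

We turn to the lower bound. If $r\geq r_0$, then $r\geq c(1+s)$ and it suffices to use $G[\xi]\geq cd$. If $r<r_0$, take $y\in B_{r/4}(4r\nu)$. Then $\frac{15}4r\leq d(y)\leq|y|\leq\frac{17}4r$, so $b_s(y)\geq cr^{-\beta-2}$, while \eqref{green} gives $G(x,y)\geq cd(x)r^{1-N}$. Integrating over this ball we obtain $G[b_s](x)\geq cW_s(x)$.
\end{proof}

The next lemma provides the barrier $U_0$ and the family that fills the region below it.

\begin{lemma}
\label{family}
Let $0<\epsilon\leq p^{-1}(2M)^{-p}$. There exist functions $U_s$, $s\geq0$, such that
\begin{equation}
\label{Us}
U_s=\epsilon G[U_s^p]+Z_s,\qquad M^{-1}W_s\leq U_s\leq2MW_s\quad\mbox{in}\;\;\Omega.
\end{equation}
The map $(s,x)\mapsto U_s(x)$ is continuous in $[0,+\infty)\times\Omega$ and strictly decreasing in $s$. Moreover, $s\mapsto U_s$ is continuous from $(0,+\infty)$ to $C^1(\overline\Omega)$.
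\end{lemma}

\begin{proof}
By Lemma \ref{greenlemma}, the map $v\mapsto\epsilon G[v^p]+Z_s$ sends the set $\{v\in C^0(\Omega):0\leq v\leq2MW_s\}$ into itself. Its Lipschitz constant for the norm $\sup_\Omega|v|/W_s$ is at most $\epsilon p(2M)^{p-1}M\leq\frac12$. Let $U_s$ be its fixed point.

The iterates starting from $v=0$ are non-increasing in $s$, and jointly continuous by dominated convergence. Since $W_s\leq W_0$, they converge locally uniformly in $[0,+\infty)\times\Omega$. So $U_s(x)$ has both properties, and strict monotonicity is inherited from $Z_s$. If $s$ stays away from zero, then $b_s$ and $W_s$ are uniformly bounded. Hence $U_s$ stays in a compact subset of $C^1(\overline\Omega)$, and the last claim follows.
\end{proof}

For $x\in\Omega$ and $t>0$ there is a unique $s=s(x,t)\geq0$ such that $U_s(x)=\min\{t,U_0(x)\}$, and it depends continuously on $(x,t)$. We define a reaction frozen above the barrier by
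\[
\kappa(x,t):=b_{s(x,t)}(x).
\]
It is non-decreasing in $t$, with $\kappa(x,U_s(x))=b_s(x)$ and $0\leq\kappa\leq b_0$. By \eqref{support}--\eqref{Us},
\begin{equation}
\label{active}
\kappa(x,t)>0\quad\Rightarrow\quad2d(x)\geq|x|\;\;\mbox{and}\;\;t\geq2^{-\beta-1}M^{-1}|x|^{-\beta}.
\end{equation}
Therefore the extension of $\kappa$ by zero to $\overline\Omega\times[0,+\infty)$ is continuous, and
\begin{equation}
\label{kappaest}
\kappa(x,t)\leq\min\big\{|x|^{-\beta-2},\;C|x|^{-2}t,\;Ct^p\big\},
\end{equation}
with $C$ independent of $\epsilon$. Let $f$ be the odd extension of
\begin{equation}
\label{reaction2}
f(x,t):=\epsilon t^p+\kappa(x,t),\qquad t\geq0.
\end{equation}
Then $f$ is continuous, strictly increasing in $t$, and satisfies ${\rm H(f)_3}$. Furthermore,
\begin{equation}
\label{exact}
-\Delta U_s=f(x,U_s)\quad\mbox{in}\;\;\Omega\cap B_{r_0},\quad\forall s>0.
\end{equation}

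\begin{lemma}
\label{apriori}
Let $f$ be given by \eqref{reaction2}. There exists $C_*>0$, independent of $\epsilon$, such that every positive solution to \eqref{prob} satisfies $u\leq C_*W_0$ in $\Omega$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}
\label{universal}
\epsilon u^{p-1}\leq C|x|^{-2}\quad\mbox{in}\;\;\Omega,
\end{equation}
with $C$ independent of $\epsilon$ and $u$. By \eqref{kappaest}, the function $v:=\epsilon^{1/(p-1)}u$ satisfies
\[
v^p\leq-\Delta v\leq v^p+|x|^{-\beta-2}.
\]
If \eqref{universal} fails, there are such functions $v_i$ and points $x_i\in\Omega$ with
\[
m_i:=\max_{\overline\Omega}|x|^\beta v_i=|x_i|^\beta v_i(x_i)\to+\infty.
\]
Set $\delta_i:=|x_i|m_i^{-1/\beta}\to0$ and $w_i(y):=\delta_i^\beta v_i(x_i+\delta_iy)$, so that $w_i(0)=1$. In the part of the rescaled domain where $|y|\leq\frac12m_i^{1/\beta}$ we have
\[
0\leq w_i\leq2^\beta,\qquad|\Delta w_i+w_i^p|\leq2^{\beta+2}m_i^{-p}.
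\]
By elliptic estimates up to the boundary, a subsequence converges to a bounded positive solution of $-\Delta w=w^p$, either in $\R^N$ or in a half-space with zero boundary values. This contradicts the Liouville theorems recalled in Section 2.

By \eqref{kappaest} and \eqref{universal}, $-\Delta u=q(x)u$ with $0\leq q\leq C|x|^{-2}$. For $r\leq r_0$, cover the connected set $\overline\Omega\cap\partial B_r$ by a bounded number of balls of radius $r/8$ centered on it, and apply \eqref{harnack} in each of them. Do the same for $\overline\Omega\setminus B_{r_0}$, with radius $r_0/8$. We obtain
\begin{equation}
\label{chain}
\sup_E\frac ud\leq C\inf_E\frac ud\qquad\mbox{for}\;\;E=\Omega\cap\partial B_r\;\;\mbox{and for}\;\;E=\Omega\setminus B_{r_0},
\end{equation}
with $C$ independent of $r$, $\epsilon$, and $u$.

In view of \eqref{chain} and $U_0\leq2MW_0$, it remains to show that, for each $r\leq r_0$, one has $u<2U_0$ somewhere on $\Omega\cap\partial B_r$. Suppose instead that $u\geq2U_0$ on this set. Put $D:=\Omega\cap B_r$ and
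\[
s_*:=\inf\{s>0:\,U_s\leq u\;\mbox{in}\;D\}.
\]
This number is finite, because $\inf_\Omega u/d>0$ and $U_s\leq2Ms^{-\beta-1}d$. By continuity, $U_{s_*}\leq u$ in $D$. As $U_0$ is unbounded in $D$, we have $s_*>0$.

By \eqref{exact} and the monotonicity of $f$, the function $u-U_{s_*}$ is superharmonic in $D$. It vanishes on $\partial\Omega$, and on $\Omega\cap\partial B_r$ it is at least $U_0\geq M^{-1}r^{-\beta-1}d$. The function $G[\xi]$ is harmonic in $D$ and comparable to $d$. Comparison with a small multiple of it gives $u-U_{s_*}\geq\delta d$ in $D$ for some $\delta>0$. By the $C^1$ continuity in Lemma \ref{family}, $U_s\leq u$ in $D$ for some $s<s_*$, a contradiction.
\end{proof}

Part (i) of the next theorem is included to show that part (ii) is sharp. For $p<p_{BT}$ it is the result of Brezis and Turner \cite{BT}. The endpoint case can also be deduced from the Liouville theorem of \cite{BCN}.

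\begin{thm}
\label{sharp}
Let $\Omega\subseteq\R^N$, $N\geq2$, be a smooth bounded domain, and let $1<p<p_S$.
\begin{itemize}
\item[(i)] If $p\leq p_{BT}$, then \eqref{prob} has a positive solution for every continuous $f$ satisfying ${\rm H(f)_3}$.
\item[(ii)] If $p>p_{BT}$, there exists $f\in C^0(\overline\Omega\times\R)$, odd and strictly increasing in $t$, which satisfies ${\rm H(f)_3}$ and for which \eqref{prob} has no positive solution.
\end{itemize}
\end{thm}

\begin{proof}
We start with (ii). Take $f$ as in \eqref{reaction2}, with $\epsilon$ so small that also $\epsilon pC_*^{p-1}M<1$. Suppose that $u$ is a positive solution, and consider
\[
I:=\{s\geq0:\,\kappa(\cdot,u)\leq b_s\;\mbox{in}\;\Omega\}.
\]
This is a closed interval containing $0$. For $s\in I$, the identity $u=G[\epsilon u^p+\kappa(\cdot,u)]$ and \eqref{Us} give
\begin{equation}
\label{difference}
u-U_s\leq\epsilon G\big[(u^p-U_s^p)_+\big]-(1+s)^{-\beta-1}G[\xi].
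\end{equation}
By Lemma \ref{apriori}, $m:=\sup_\Omega(u-U_s)_+/W_0$ is finite and $(u^p-U_s^p)_+\leq pC_*^{p-1}mW_0^p$. Lemma \ref{greenlemma} and \eqref{difference} then yield $m\leq\epsilon pC_*^{p-1}Mm$, whence $m=0$. Using \eqref{difference} again,
\begin{equation}
\label{strict}
u<U_s\quad\mbox{in}\;\;\Omega,\quad\forall s\in I.
\end{equation}
Since $u$ is bounded, \eqref{active} shows that $\kappa(\cdot,u)$ vanishes outside a compact set $E\subseteq\Omega$. Given $s\in I$, \eqref{strict} and continuity provide $s'>s$ such that $u\leq U_{s'}$ in $E$. Then $\kappa(\cdot,u)\leq\kappa(\cdot,U_{s'})=b_{s'}$ in $E$, so $s'\in I$. Hence $I=[0,+\infty)$. Letting $s\to+\infty$ in \eqref{strict} gives $u\leq0$, a contradiction.

We now prove (i). For $\lambda\geq0$, consider the compact map $T_\lambda u:=G[f(\cdot,u)+\lambda]$ on the cone of non-negative functions in $C^0(\overline\Omega)$. If $u=T_\lambda u$, testing with the first Dirichlet eigenfunction and using Young's inequality give
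\begin{equation}
\label{L1}
\lambda+\int_\Omega u^pd\dx\leq C.
\end{equation}
We claim that the fixed points are uniformly bounded. Write $\max u=u(y)=r^{-\beta}$ and suppose that $r$ is small. As $|\Delta u|\leq Cr^{-\beta-2}$, elliptic estimates at scale $r$ give $|\nabla u|\leq Cr^{-\beta-1}$. So $d(y)\geq cr$, and there is a ball $B$ centered at $y$, with radius comparable to $r$, in which $u\geq\frac12r^{-\beta}$ and $d\geq\frac12d(y)$. Thus
\[
C\geq\int_Bu^pd\dx\geq cr^{N-\beta-2}d(y)\geq cr^{N-1-\beta}.
\]
If $p<p_{BT}$, then $\beta>N-1$, and this bounds $r$ from below. If $p=p_{BT}$, it shows that $d(y)\leq Cr$ and $\int_Bu^pd\dx\geq c$. By \eqref{green}, $u(x)\geq cd(x)(r+|x-y|)^{-N}$ in $\Omega$. Since $p+1-Np=-N$, integration over an interior cone with vertex at the boundary point closest to $y$ gives $\int_\Omega u^pd\dx\geq c\log(1/r)-C$. By \eqref{L1}, $r$ is again bounded from below, and the claim follows.

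By \eqref{L1}, $T_\lambda$ has no fixed point for large $\lambda$. So the fixed point index of $T_0$ is $0$ on large balls of the cone. It is $1$ on small balls, because $\|T_0u\|_\infty\leq C\|u\|_\infty^p$. Hence $T_0$ has a non-zero fixed point, which is a positive solution to \eqref{prob}.
\end{proof}

\begin{rmk}
The reaction \eqref{reaction2} satisfies $f(x,t)/t^p\to\epsilon$ as $t\to+\infty$ for every $x\in\overline\Omega$, uniformly away from a single boundary point. Thus the uniformity in $x$ cannot be dropped from \eqref{AR}, nor from the asymptotic condition of \cite{GS1}, if a positive solution is wanted. If this reaction is extended by zero for $t<0$, then \eqref{prob} has no nontrivial solution at all.
\end{rmk}

\begin{rmk}
For $p_{BT}<p\leq\frac N{N-2}$, which means $p>3$ when $N=2$, we do not know whether ${\rm H(f)_3}$ guarantees a nontrivial, possibly sign-changing, solution. Also, the dependence on $x$ is essential in both constructions, and nothing is claimed here about autonomous reactions.
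\end{rmk}

\appendix

\section{An example}

If one looks only for positive solutions in a ball, symmetry can replace the sweeping arguments, and the reaction can be written in closed form.

\begin{ex}
\label{ball}
Let $N\geq3$ and $\frac N{N-2}<p<p_S$. With $A$ and $\ell$ as in Section 3, set
\[
f(x,t):=|t|^{p-1}t\,\max\big\{A,\;\ell(|x|^2|t|^{p-1})\big\}.
\]
This function is locally Lipschitz and satisfies ${\rm H(f)_3}$ with $c_1=A$ and $c_2=\beta N$. For $t\geq0$ it is radial and non-increasing in $|x|$. By the moving plane method \cite{GNN,BN}, a positive solution $u$ to \eqref{prob} in a ball $B_R$ is radial. Choose $s>0$ such that $V_s(0)=u(0)$. By \eqref{profile}, $u$ and $V_s$ solve the same radial initial value problem, so they coincide. This is impossible, because $V_s$ never vanishes. Hence there is no positive solution in $B_R$, for any $R>0$.
\end{ex}

\begin{rmk}
Example \ref{ball} also shows where \eqref{AR} breaks down. Along the barrier $t=|x|^{-\beta}$ one computes
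\[
tf(x,t)-2F(x,t)=\frac{\beta(N-2-2\beta)}{\beta+1}\,t^{p+1}.
\]
This quantity is negative exactly when $\beta>\frac{N-2}2$, that is, when $p$ is subcritical. In the same range $\int_{B_R}|\nabla V_s|^2\dx\to+\infty$ as $s\to0^+$, so the barrier lies outside the energy space.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AR}
A. Ambrosetti and P.H. Rabinowitz, \textit{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.
\bibitem{BCaN}
H. Berestycki, L.A. Caffarelli, and L. Nirenberg, \textit{Inequalities for second-order elliptic equations with applications to unbounded domains. I}, Duke Math. J. \textbf{81} (1996), 467--494.
\bibitem{BCN}
H. Berestycki, I. Capuzzo-Dolcetta, and L. Nirenberg, \textit{Superlinear indefinite elliptic problems and nonlinear Liouville theorems}, Topol. Methods Nonlinear Anal. \textbf{4} (1994), 59--78.
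\bibitem{BN}
H. Berestycki and L. Nirenberg, \textit{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 1--37.
\bibitem{BT}
H. Brezis and R.E.L. Turner, \textit{On a class of superlinear elliptic problems}, Comm. Partial Differential Equations \textbf{2} (1977), 601--614.
\bibitem{CGL}
P. Candito, U. Guarnotta, and R. Livrea, \textit{Existence of two solutions for singular $\Phi$-Laplacian problems}, arXiv preprint, June 2022.
\bibitem{CZ}
K.L. Chung and Z. Zhao, \textit{From Brownian motion to Schr\"odinger's equation}, Springer, Berlin, 1995.
\bibitem{CM}
D.G. Costa and C.A. Magalh\~aes, \textit{Variational elliptic problems which are nonquadratic at infinity}, Nonlinear Anal. \textbf{23} (1994), 1401--1412.
\bibitem{CP}
M. Cuesta and R. Pardo, \textit{A $p$-Laplacian problem with slightly subcritical regularly varying nonlinearity}, arXiv:2610.38596.
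\bibitem{FLN}
D.G. de Figueiredo, P.-L. Lions, and R.D. Nussbaum, \textit{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. \textbf{61} (1982), 41--63.
\bibitem{PMP}
M. del Pino, M. Musso, and F. Pacard, \textit{Boundary singularities for weak solutions of semilinear elliptic problems}, J. Funct. Anal. \textbf{253} (2007), 241--272.
\bibitem{FS}
M.F. Furtado and E.D. Silva, \textit{Superlinear elliptic problems under the non-quadraticity condition at infinity}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015), 779--790.
\bibitem{GNN}
B. Gidas, W.-M. Ni, and L. Nirenberg, \textit{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.
\bibitem{GS1}
B. Gidas and J. Spruck, \textit{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{6} (1981), 883--901.
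\bibitem{GS2}
B. Gidas and J. Spruck, \textit{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.
\bibitem{GT}
D. Gilbarg and N.S. Trudinger, \textit{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.
\bibitem{Ha}
A. Harrabi, \textit{Ambrosetti-Rabinowitz theorems revisited}, arXiv:1310.7743.
\bibitem{J}
L. Jeanjean, \textit{On the existence of bounded Palais-Smale sequences and application to a Landesman-Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{129} (1999), 787--809.
\bibitem{LU}
O.A. Ladyzhenskaya and N.N. Ural'tseva, \textit{Linear and quasilinear elliptic equations}, Academic Press, New York, 1968.
\bibitem{LN}
C.-S. Lin and W.-M. Ni, \textit{A counterexample to the nodal domain conjecture and a related semilinear equation}, Proc. Amer. Math. Soc. \textbf{102} (1988), 271--277.
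\bibitem{LW}
Z. Liu and Z.-Q. Wang, \textit{On the Ambrosetti-Rabinowitz superlinear condition}, Adv. Nonlinear Stud. \textbf{4} (2004), 563--574.
\bibitem{Mc}
A. McNabb, \textit{Strong comparison theorems for elliptic equations of second order}, J. Math. Mech. \textbf{10} (1961), 431--440.
\bibitem{MS}
O.H. Miyagaki and M.A.S. Souto, \textit{Superlinear problems without Ambrosetti and Rabinowitz growth condition}, J. Differential Equations \textbf{245} (2008), 3628--3638.
\bibitem{PQS}
P. Pol\'a\v{c}ik, P. Quittner, and Ph. Souplet, \textit{Singularity and decay estimates in superlinear problems via Liouville-type theorems. I}, Duke Math. J. \textbf{139} (2007), 555--579.
\bibitem{QS}
P. Quittner and Ph. Souplet, \textit{Liouville theorems and universal estimates for superlinear elliptic problems without scale invariance}, arXiv:2407.04154.
\bibitem{SZ}
M. Schechter and W. Zou, \textit{Superlinear problems}, Pacific J. Math. \textbf{214} (2004), 145--160.
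\bibitem{Si}
B. Sirakov, \textit{Boundary Harnack estimates and quantitative strong maximum principles for uniformly elliptic PDE}, Int. Math. Res. Not. IMRN (2018), 7457--7482.
\bibitem{So}
Ph. Souplet, \textit{Optimal regularity conditions for elliptic problems via $L^p_\delta$-spaces}, Duke Math. J. \textbf{127} (2005), 175--192.
\bibitem{St}
M. Struwe, \textit{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{160} (1988), 19--64.
\bibitem{Z}
Z. Zhao, \textit{Green function for Schr\"odinger operator and conditioned Feynman-Kac gauge}, J. Math. Anal. Appl. \textbf{116} (1986), 309--334.
\end{thebibliography}

\end{document}
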